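# Stationary Online Contention Resolution for Bipartite Matchings: A Short Proof via Capped Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online contention resolution schemes (OCRSs) turn a fractional allocation into a feasible one as requests arrive. A scheme is *stationary* (an S-OCRS) if the law of its output is the same for all arrival orders. Aminian, Niazadeh and Nuti (2026) proved that the best selectability of an S-OCRS for bipartite matchings is $(3-\sqrt5)/2$, and that a policy built on a Gibbs distribution attains it.

We give a shorter, elementary proof of this theorem, including optimality. We require from the start that no Gibbs weight exceed the activation probability of its edge, and we maximize one explicit function over the resulting box. The correlation inequality we need follows by conditioning on the partner of a vertex. Optimality follows by double counting on $K_{n,n}$. The proof is self-contained and uses no convex duality, polyhedral theory or alternating paths.

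## 1. Introduction

A matching platform must often commit to a pairing, say of a worker with a job, before it knows which other pairings will become available. A standard response is to plan with a fractional matching $x$ and round it online. Online contention resolution schemes (Feldman et al. 2021) isolate the rounding step. Each edge $e$ is active independently with probability $x_e$, and the edges are revealed one at a time. The scheme must build a matching of active edges that contains each $e$ with probability at least $\alpha x_e$.

The natural target for $\alpha$ is
$$\alpha^*=\frac{3-\sqrt5}{2}\approx0.382,\qquad\text{the root in $(0,1)$ of }\ \alpha=(1-\alpha)^2 .$$
This is the guarantee one would get if the two ends of an edge were unmatched independently (Ezra et al. 2022). Aminian, Niazadeh and Nuti (2026), henceforth ANN, attained it on all bipartite graphs with a stationary scheme, and showed that no stationary scheme does better. Their proof, the only one we know of, has three substantial parts.

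(I) They maximize entropy over all distributions on matchings with marginals $\alpha^*x$. An interior-point condition and strong duality show that the optimizer has product form. A linear programming characterization of stationary schemes then reduces its implementation to a bound on "addability."

(II) They prove that bound from a correlation inequality, established by an injection on pairs of matchings that switches an alternating path.

(III) They prove optimality on a tree with two kinds of edges, using two rounds of conditioning.

This raises the question we address here:

> *How much of this machinery does the theorem need?*

### 1.1. Our conceptual contribution: capping the weights

ANN's policy needs edge weights $w_e$ with two properties. They must be small enough to implement online, and they must give each edge its target probability $\alpha^*x_e$. ANN impose the second property and deduce the first. We impose the first, in the form $w_e\le x_e$, and deduce the second.

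The admissible weights then form a compact box, on which any continuous function has a maximizer. For a suitable function, the maximizer leaves no edge above its target, and every edge either meets its target or sits at its cap. Since no edge is above its target, every vertex is often unmatched. That is enough for the edges at their caps to meet their targets too.

### 1.2. Our main technical contributions

**A short proof of the positive result.** We obtain the weights from one partial derivative and a one-paragraph induction. We never need to know in advance that a distribution with marginals $\alpha^*x$ exists.

**A counting proof of optimality.** We show that an $\alpha$-selectable S-OCRS on the uniform instance $K_{n,n}$ must satisfy $\alpha\le(1-\alpha)^2+1/n$. The same calculation shows that ANN's constant for the scaled matching polytope is also optimal (Appendix B.3).

**Comparison with earlier work.** The theorem, the policy, and the idea of combining a Gibbs distribution with a correlation inequality are due to ANN. The inequality is due to Heilmann and Lieb (1972). The function we maximize is the exponential of a standard log-likelihood, used by Jiang and Walrand (2010) with bounds in the opposite direction. Our contribution is the capping argument and the upper-bound calculation. We do not revisit ANN's results on matroids, knapsacks or reusable resources. Table 1 compares the two proofs, and Appendix A gives further credits.

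**Table 1.** What each step uses.

| Step | ANN | This paper |
|---|---|---|
| Existence of weights | Entropy program over all matchings, interior of the matching polytope, Slater and KKT conditions | Maximum of a continuous function on a box |
| Implementability | Stationary LP and addability bound | Built in, since $w_e\le x_e$ |
| Correlation | Weight-preserving injection on pairs of matchings | Conditioning on one vertex |
| Optimality | Two-level tree, two rounds of conditioning, Jensen's inequality | Double count on $K_{n,n}$, Jensen's inequality |

## 2. Preliminaries and Notation

**General setting.** Let $G=(U\cup V,E)$ be a finite bipartite graph, possibly with parallel edges, and let $\delta(z)$ be the set of edges at a vertex $z$. A *fractional matching* is a vector $x\in[0,1]^E$ with $\sum_{e\in\delta(z)}x_e\le1$ for every $z$. Edges with $x_e=0$ are never active, so we delete them. We write $T+e$ for $T\cup\{e\}$.

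**Definition 1 (S-OCRS).** Each edge $e$ is *active* independently with probability $x_e$. An *OCRS* knows $G$ and $x$ and sees the edges in an arbitrary order. When an edge arrives, the scheme learns whether it is active and irrevocably accepts or rejects it. The accepted set $S$ must be a matching of active edges. The scheme is *$\alpha$-selectable* if $\mathbb P[e\in S]\ge\alpha x_e$ for every edge and every order. It is *stationary* if the law of $S$ is the same for every order.

**Definition 2 (Gibbs distribution).** For weights $w\in\mathbb R_{\ge0}^E$ and a matching $M$, put
$$\mu_w(M)=\frac1{Z(w)}\prod_{e\in M}w_e,\qquad Z(w)=\sum_{M'\text{ a matching}}\ \prod_{e\in M'}w_e\ \ge1 .$$

**Conditioning.** Fix positive weights. For an induced subgraph $H$ of $G$, let $q_H(z)$ be the probability that $z$ is unmatched under the Gibbs distribution of $H$. The product form gives two rules.

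- Given that $y$ is unmatched, the matching is Gibbs on $H-y$.
- Given that it contains an edge $yy'$, the rest of the matching is Gibbs on $H-y-y'$.

Adding an edge $e=uv$ maps the matchings that miss $u$ and $v$ bijectively to those that contain $e$, and multiplies their weights by $w_e$. So for $S\sim\mu_w$,
$$\mathbb P[e\in S]=w_e\,\mathbb P[u\text{ and }v\text{ unmatched}]=w_e\,q_G(u)\,q_{G-u}(v).\tag{1}$$

**The policy.** We use ANN's policy (their Algorithm 2) unchanged.

> **Algorithm 1 (Simulate-then-replace with weights $w$).** Draw $\widehat S\sim\mu_w$. When an edge $e$ arrives:
>
> 1. Remove $e$ from $\widehat S$ if it is there.
> 2. If $e$ is active and $\widehat S+e$ is a matching, then with probability $\dfrac{w_e}{x_e(1+w_e)}$ accept $e$ and insert it into $\widehat S$. In all other cases, reject $e$.

**Proposition 1 (Implementation; ANN).** *If $0<w_e\le x_e$ for all $e$, then Algorithm 1 is an S-OCRS whose output has law $\mu_w$.*

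*Proof.* The probability in step 2 is at most $1$. The set $\widehat S$ is always a matching, and at the end it consists of exactly the accepted edges. So it suffices to show that processing an edge $e$ preserves the law $\mu_w$ of $\widehat S$.

Let $T$ be a matching with $e\notin T$. If $T+e$ is not a matching, the state $T$ is left alone. Otherwise, the total mass of the states $T$ and $T+e$ is divided between them in the ratio $1:w_e$. This is their ratio under $\mu_w$. $\square$

## 3. Capped Weights for Bipartite Matchings

The following statement contains Theorem 2 of ANN.

**Theorem 1 (Optimal S-OCRS for bipartite matchings).**

*(i) For every bipartite graph and every fractional matching $x$, there are weights $0<w_e\le x_e$ for which Algorithm 1 is an S-OCRS with $\mathbb P[e\in S]=\alpha^*x_e$ for every edge $e$.*

*(ii) For $n\ge2$, no S-OCRS on $K_{n,n}$ with $x_e\equiv1/n$ has selectability above $\alpha^*+1/n$. Hence the constant $\alpha^*$ is best possible.*

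The distribution in part (i) turns out to be ANN's maximum-entropy distribution, and the guarantee also holds against their adaptive adversary. We check both points in Appendix B.

### 3.1. Positive result

Bipartiteness enters only through the following classical fact.

**Lemma 1 (Deleting a vertex; Heilmann and Lieb 1972).** *Let $y\ne z$ be vertices of an induced subgraph $H$ of $G$. Then $q_H(z)\le q_{H-y}(z)$ if $y$ and $z$ are on opposite sides, and $q_H(z)\ge q_{H-y}(z)$ if they are on the same side.*

We derive part (i) from the lemma and then prove the lemma.

*Proof of Theorem 1(i).* Write $\alpha=\alpha^*$. Let $w$ maximize the continuous function
$$F(w)=\frac{1}{Z(w)}\prod_{e\in E}w_e^{\alpha x_e}\qquad\text{over the box}\quad 0\le w_e\le x_e\quad(e\in E).$$
Since $F$ vanishes exactly when some coordinate does, every $w_e$ is positive. For $S\sim\mu_w$,
$$w_e\,\frac{\partial\log F}{\partial w_e}=\alpha x_e-\mathbb P[e\in S].$$
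At the maximizer this is nonnegative, because $w_e$ can be decreased. It is zero if $w_e$ can also be increased. Thus
$$\mathbb P[e\in S]\le\alpha x_e\quad\text{for every }e,\qquad\text{with equality if }w_e<x_e.\tag{2}$$
Summing (2) over $\delta(z)$ gives $q_G(z)\ge1-\alpha$ for every vertex $z$. So if $e=uv$ has $w_e=x_e$, then (1) and Lemma 1 give
$$\mathbb P[e\in S]=x_e\,q_G(u)\,q_{G-u}(v)\ \ge\ x_e\,q_G(u)\,q_G(v)\ \ge\ (1-\alpha)^2x_e=\alpha x_e.\tag{3}$$
Hence equality holds in (2) for every edge, and Proposition 1 completes the proof. $\square$

*Proof of Lemma 1.* Induct on the number of vertices of $H$, and condition on the edge that covers $y$, if there is one. This writes $q_H(z)$ as a weighted average of $q_{H-y}(z)$ and the numbers $q_{H-y-y'}(z)$, one for each edge $yy'$. We read such a number as $0$ when $y'=z$. If $y$ is opposite $z$, then every $y'$ is on the side of $z$, so each of these numbers is at most $q_{H-y}(z)$, by induction when $y'\neq z$. If $y$ is on the side of $z$, then every $y'$ is opposite $z$, so each of them is at least $q_{H-y}(z)$ by induction. $\square$

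### 3.2. Negative result

*Proof of Theorem 1(ii).* Take an $\alpha$-selectable S-OCRS on this instance, and let $\mu$ be the law of its output $S$. Suppose $T+e$ is a matching with $e\notin T$, and let $e$ arrive last. The event $S\setminus\{e\}=T$ is then independent of whether $e$ is active. Hence $\mu(T+e)\le\frac1n\bigl(\mu(T)+\mu(T+e)\bigr)$, that is,
$$(n-1)\,\mu(T+e)\le\mu(T).$$

Sum this over all such pairs $(T,e)$ with $|T+e|=k$. A matching with $k$ edges arises from $k$ pairs, and a matching with $k-1$ edges has $(n-k+1)^2$ extensions. Therefore
$$(n-1)\,k\,\mathbb P[|S|=k]\le(n-k+1)^2\,\mathbb P[|S|=k-1]\qquad(1\le k\le n).$$
Dividing by $n-k+1$ and summing over $k$ gives
$$(n-1)\,\mathbb E\!\left[\frac{|S|}{n+1-|S|}\right]\le n-\mathbb E|S|.\tag{4}$$

Selectability gives $\mathbb E|S|\ge\alpha n$, and $t\mapsto t/(n+1-t)$ is convex and increasing on $[0,n]$. By Jensen's inequality, (4) implies
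$$\frac{(n-1)\,\alpha n}{n+1-\alpha n}\le n(1-\alpha),\qquad\text{which rearranges to}\qquad\alpha-(1-\alpha)^2\le\frac1n .$$
The function $\alpha-(1-\alpha)^2$ vanishes at $\alpha^*$ and has slope at least $1$ on $[0,1]$. So $\alpha\le\alpha^*+1/n$. $\square$

## 4. Conclusion & Future Directions

Capping the weights at the activation probabilities reduces the bipartite theorem to one first-order condition and one monotonicity property. The equation $\alpha=(1-\alpha)^2$ then appears directly in both halves of the proof.

Two questions are left untouched. For general graphs, ANN conjecture that the maximum-entropy distribution achieves $(\sqrt3-1)/2$. Our argument would need a replacement for Lemma 1 there, and that replacement may assume the weights are capped. For bipartite schemes that need not be stationary, the best upper bound we know is about $0.393$ (Ma et al. 2024). Our count does not apply to such schemes, since it uses a single output law for all choices of the last edge.

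## References

Aminian MR, Niazadeh R, Nuti P (2026). Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532.

Ezra T, Feldman M, Gravin N, Tang ZG (2022). Prophet matching with general arrivals. *Mathematics of Operations Research* 47(2).

Feldman M, Svensson O, Zenklusen R (2021). Online contention resolution schemes with applications to Bayesian selection problems. *SIAM Journal on Computing* 50(2).

Heilmann OJ, Lieb EH (1972). Theory of monomer-dimer systems. *Communications in Mathematical Physics* 25:190–232.

Jiang L, Leconte M, Ni J, Srikant R, Walrand J (2010). Fast mixing of parallel Glauber dynamics and low-delay CSMA scheduling. arXiv:1008.0227.

Jiang L, Walrand J (2010). A distributed CSMA algorithm for throughput and utility maximization in wireless networks. *IEEE/ACM Transactions on Networking* 18(3).

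Ma W, MacRury C, Nuti P (2024). Online matching and contention resolution for edge arrivals with vanishing probabilities. arXiv:2406.14506.

MacRury C, Ma W, Grammel N (2023). On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. *Proceedings of SODA*, 1995–2014.

MacRury C, Nuti P, Vondrák J (2026). Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939.

Singh M, Vishnoi NK (2014). Entropy, optimization and counting. *Proceedings of STOC*.

## Appendix A. Further related work

**OCRSs for matchings.** Ezra et al. (2022) accept a feasible active edge with probability inversely proportional to the chance that both of its ends are unmatched. By (1), our weights obey the same rule under the stationary law. MacRury et al. (2023) improved the analysis of that scheme to $0.349$ for bipartite graphs, and Ma et al. (2024) reached $\alpha^*$ for vanishing probabilities. MacRury et al. (2026) also resolve a circular choice of parameters by optimizing a potential. Their parameters are prices for matchoids, and their guarantee for matchings is $1/3$.

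**Gibbs weights with prescribed marginals.** In logarithmic coordinates, $-\log F$ is the dual objective of the maximum-entropy program (Singh and Vishnoi 2014), although our proof does not use this duality. In wireless scheduling, Jiang and Walrand (2010) maximize the same likelihood subject to lower bounds on the weights, and read one-sided bounds on the marginals from the optimality conditions. Jiang et al. (2010) bound the weights when the target marginals lie in a fraction of the feasible region.

**Correlation and impossibility.** Induction by vertex deletion is a standard method for matchings that goes back to Heilmann and Lieb (1972), and we claim no novelty for Lemma 1 or its proof. MacRury et al. (2023) used $K_{n,n}$ and the count of extensions to bound random-order schemes. Letting an edge arrive last is ANN's device. They also compare adjacent set sizes in their bound for uniform matroids, and use Jensen's inequality on their bipartite tree.

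## Appendix B. Technical Details and Extensions

Nothing in this appendix is needed for Theorem 1.

### B.1. Agreement with the maximum-entropy distribution

Let $w$ be as in Theorem 1(i), and let $\nu$ be any distribution on matchings with marginals $\alpha^*x$. Since $\log\mu_w(M)$ is affine in the incidence vector of $M$, it has the same mean under $\nu$ and $\mu_w$. Writing $\mathsf H$ for entropy, Gibbs' inequality gives
$$\mathsf H(\nu)\le-\mathbb E_\nu\log\mu_w=\mathsf H(\mu_w),$$
with equality only if $\nu=\mu_w$. So $\mu_w$ is the distribution ANN use, and their polynomial-time approximate implementation applies to it unchanged.

### B.2. Adaptive orders

ANN allow an adversary to choose the next edge from the earlier accept/reject decisions. Condition on the adversary's own randomness. The earlier decisions are recorded in $\widehat S$, so the edge $e$ processed at a given step is a function of the current state, found by replaying the adversary's rule. This replay reads only edges other than $e$. Hence the state $T$ leads to $e$ if and only if $T+e$ does, whenever both are matchings. Each step therefore still acts within pairs $\{T,T+e\}$, and the proof of Proposition 1 applies.

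### B.3. Scaled constraints

Suppose $x\in(0,1]^E$ and $\sum_{e\in\delta(z)}x_e\le b$ for all $z$, where $b>0$. Let
$$\alpha_b=\frac{2b+1-\sqrt{4b+1}}{2b^2},$$
the unique root of $\alpha=(1-b\alpha)^2$ in $[0,1/b]$. With $\alpha=\alpha_b$, summing (2) gives $q_G(z)\ge1-b\alpha_b$. Then (3) yields ANN's guarantee $\alpha_b$.

This constant is optimal. On $K_{n,n}$ with $x_e\equiv b/n$ and $n>b$, the factor $n-1$ in (4) becomes $(n-b)/b$, and $b\alpha n\le\mathbb E|S|\le n$. Jensen's inequality now gives $\alpha-(1-b\alpha)^2\le1/n$. Letting $n\to\infty$ shows that $\alpha\le\alpha_b$.

### B.4. General graphs and hypergraphs

Proposition 1 and (2) hold verbatim for matchings in hypergraphs of rank at most $L$. Take $\alpha=1/(L+1)$. For a hyperedge at its cap, a union bound replaces Lemma 1:
$$\mathbb P[e\in S]=x_e\,\mathbb P[\text{all vertices of $e$ are unmatched}]\ge(1-L\alpha)\,x_e=\alpha x_e .$$
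This recovers ANN's guarantee of $1/(L+1)$, and in particular $1/3$ for general graphs.
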